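\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section} \allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cT}{\mathcal{T}}
\begin{document}
\title{On the canonical connections of a double field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{center}
\begin{minipage}{12cm} A{\footnotesize BSTRACT. Vaisman associated two canonical connections with a field $(g,B)$ on a flat para-K\"ahler manifold. We give a short proof of their existence and uniqueness, based on a division with remainder for $3$-forms. Applied to the torsion of one auxiliary connection, the quotient gives the first connection and the remainder gives the second. Like the original proof, ours needs $g+B$ to be non degenerate, which is automatic if $g$ is definite. We show that, without this condition, both existence and uniqueness can fail, and we characterize the fields for which the theorem remains true.}
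\end{minipage}
\end{center}
\vspace*{5mm}

\section{Introduction}
In double field theory, a metric $g$ and a $2$-form $B$ are combined into a generalized metric $\mathcal{H}$ on a manifold that already carries a neutral metric $\gamma$ \cite{HHZ}. Many connections preserve both $\gamma$ and $\mathcal{H}$. Vaisman \cite[Propositions 5.1, 5.4]{V1} singled out two of them, the CWT (canonical with torsion) and the VTC (vanishing torsion canonical) connection, and used their scalar curvatures to define actions.\footnote{Statements and formulas of \cite{V1} are quoted from the arXiv text.} The purpose of this note is to give a simpler proof of the existence and uniqueness of these connections.

The original proof rests on the metric algebroid structure of the C-bracket. Following Gualtieri \cite{G}, it expresses the mixed covariant derivatives by projections of brackets. It then solves for the remaining derivatives, establishes a Koszul-type identity, and checks that this identity defines a skew symmetric tensor. On Courant algebroids, the last two steps are replaced by the subtraction of one third of the torsion, as in the work of Garcia-Fernandez \cite{GF1,GF2}, and we borrow this device. The shortest construction of a canonical connection of this kind known to us is the one in \cite[Section 2]{CMMS}. It still starts from projections of brackets, and it needs the bracket axioms to see that they define a metric connection whose torsion is a $3$-form. It also uses a different normalization, so it does not give Vaisman's connections.

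Our proof constructs no covariant derivative from a bracket and uses no property of the C-bracket other than its definition. We take one connection induced by $g$ and divide its torsion, pointwise, by means of Lemma \ref{division}. This single decomposition gives both connections, together with their uniqueness. The idea of treating torsion conditions as linear equations for a difference tensor is standard (in generalized geometry, see \cite{CSW} and \cite[Proposition 17]{CD}). Our contribution is the decomposition that solves Vaisman's equations.

One correction to the statement is necessary. The proof in \cite{V1} inverts the operators $Id\pm\sharp_g\flat_B$, which are asserted to be invertible for every field. They are invertible exactly when $g+B$ is non degenerate, and this may fail if $g$ is indefinite. Section 2 fixes the definitions and Section 3 proves the theorem for non degenerate $g+B$, in any signature and without the level matching constraint. Section 4 gives counterexamples to the unrestricted statement and settles the remaining fields.

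\section{Double-metric connections and torsion}
We recall the setting of \cite{V1}. Let $M^{2m}$ be a flat para-K\"ahler manifold with distinguished coordinates $(x^i,\tilde{x}_i)$. Then $TM=L\oplus\tilde{L}$, where $L$ is spanned by the fields $\partial/\partial x^i$ and $\tilde{L}$ by the fields $\partial/\partial\tilde{x}_i$. We identify $\tilde{L}$ with $L^*$ by $\partial/\partial\tilde{x}_i\mapsto dx^i$, so that the neutral metric is
$$\gamma((X,\alpha),(Y,\beta))=\alpha(Y)+\beta(X).$$
Its Levi-Civita connection $\nabla^0$ makes the coordinate fields parallel. Boldface letters denote vectors or sections of $TM$, and $X,Y,Z$ denote vectors or sections of $L$.

A {\it field} consists of a non degenerate metric $g$ and a $2$-form $B$ on the bundle $L$. Both may depend on all the coordinates. Put
$$\iota_\pm X=(X,(B\pm g)(X,\cdot)),\qquad S_\pm=\iota_\pm(L).$$
Then
\begin{equation}\label{iota}
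\gamma(\iota_\pm X,\iota_\pm Y)=\pm2g(X,Y),\qquad\gamma(\iota_+X,\iota_-Y)=0,
\end{equation}
whence a $\gamma$-orthogonal decomposition $TM=S_+\oplus S_-$. Indices $\pm$ will indicate vectors of $S_\pm$. The generalized metric is $\mathcal{H}(\bX,\bY)=\gamma(\bX_+-\bX_-,\bY)$.

A connection $\nabla$ on $TM$ is {\it double-metric} if it preserves $\gamma$ and $\mathcal{H}$, that is, if it preserves $\gamma$, $S_+$ and $S_-$. By (\ref{iota}), these are the connections
\begin{equation}\label{Dpm}
\nabla_{\bX}(\iota_\pm Y)=\iota_\pm(D^\pm_{\bX}Y),
\end{equation}
where $D^\pm$ are $g$-preserving connections on $L$. Let $D^g_XY$ be the Levi-Civita derivative of $g$ along the leaves of $L$. We say that $\nabla$ is {\it Levi-Civita along $L$} if $D^+_XY=D^-_XY=D^g_XY$ for all $X,Y\in\Gamma L$. This is the condition imposed in the proof of \cite[Proposition 5.1]{V1}.

One such connection, which we call $\bar\nabla$, is obtained by taking $D^+=D^-=D$, where
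\begin{equation}\label{aux}
D_XY=D^g_XY,\qquad
D_{\mathbf{W}}Y=\nabla^0_{\mathbf{W}}Y+\tfrac12\sharp_g\big((\nabla^0_{\mathbf{W}}g)(Y,\cdot)\big)\quad(\mathbf{W}\in\tilde{L}).
\end{equation}
The last term is the usual correction that makes a connection preserve $g$ (cf.\ \cite[Section 4]{V2}).

For a $\gamma$-preserving connection $\nabla$, define $[\,,\,]_\nabla$ by
$$\gamma([\bX,\bY]_\nabla,\bZ)=\gamma(\nabla_{\bX}\bY-\nabla_{\bY}\bX,\bZ)
-\tfrac12\gamma(\bX,\nabla_{\bZ}\bY)+\tfrac12\gamma(\bY,\nabla_{\bZ}\bX).$$
The {\it C-bracket} is $[\,,\,]_{\nabla^0}$, and the {\it Gualtieri torsion} of $\nabla$ is
\begin{equation}\label{torsion}
\cT^\nabla(\bX,\bY,\bZ)=\gamma([\bX,\bY]_\nabla-[\bX,\bY]_{\nabla^0},\bZ).
\end{equation}

Every other $\gamma$-preserving connection is of the form $\nabla+\Psi$, where the {\it covariant deformation} $\Psi$ is a $3$-tensor, skew symmetric in its last two arguments, and
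$$\gamma((\nabla+\Psi)_{\bX}\bY,\bZ)=\gamma(\nabla_{\bX}\bY,\bZ)+\Psi(\bX,\bY,\bZ).$$
The cyclic sum
$$\sigma\Psi(\bX,\bY,\bZ)=\Psi(\bX,\bY,\bZ)+\Psi(\bY,\bZ,\bX)+\Psi(\bZ,\bX,\bY)$$
of such a tensor is a $3$-form. Replacing $\nabla$ by $\nabla+\Psi$ adds to (\ref{torsion}) the term
$$\Psi(\bX,\bY,\bZ)-\Psi(\bY,\bX,\bZ)-\tfrac12\Psi(\bZ,\bY,\bX)+\tfrac12\Psi(\bZ,\bX,\bY),$$
which equals $\sigma\Psi(\bX,\bY,\bZ)$. This gives the well known rule (e.g., \cite{CD,FRS})
\begin{equation}\label{variation}
\cT^{\nabla+\Psi}=\cT^\nabla+\sigma\Psi.
\end{equation}
In particular, since $\cT^{\nabla^0}=0$, the torsion $\cT^\nabla=\sigma(\nabla-\nabla^0)$ is a $3$-form.

\begin{defin}{\rm A covariant deformation $\Psi$ is {\it admissible} if $\Psi(\bX,\bY_+,\bZ_-)=0$ for all arguments. A $3$-form $\tau$ is {\it pure} if its {\it mixed components} $\tau(\bX_-,\bY_+,\bZ_+)$ and $\tau(\bX_+,\bY_-,\bZ_-)$ vanish.}\end{defin}

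If $\nabla$ is double-metric, then $\nabla+\Psi$ is double-metric iff $\Psi$ is admissible. A $3$-form is admissible iff it is pure, because each condition says that the form vanishes whenever one argument is in $S_+$ and another is in $S_-$. The {\it mixed torsion} of $\nabla$ consists of the mixed components of $\cT^\nabla$.

\section{The canonical connections}
The proof rests on the following pointwise statement.

\begin{lemma}\label{division}
Let $N$ be a subbundle such that $TM=N\oplus S_+=N\oplus S_-$. Every $3$-form $\tau$ has a unique decomposition
$$\tau=\sigma A+\rho,$$
where $A$ is admissible, $A(N,\cdot,\cdot)=0$, and $\rho$ is a pure $3$-form.
\end{lemma}
\begin{proof}
If $A$ is admissible, two of the three terms of $\sigma A(\bX_\mp,\bY_\pm,\bZ_\pm)$ vanish, and only $A(\bX_\mp,\bY_\pm,\bZ_\pm)$ is left. So, for $\bY,\bZ\in S_\pm$, the requirements are that the $1$-form $A(\cdot,\bY,\bZ)$ equal $\tau(\cdot,\bY,\bZ)$ on $S_\mp$ and vanish on $N$. Since $TM=N\oplus S_\mp$, there is exactly one admissible solution, namely
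$$A(\bX,\bY,\bZ)=\tau(q_-\bX,\bY_+,\bZ_+)+\tau(q_+\bX,\bY_-,\bZ_-),$$
where $q_\pm$ is the projection onto $S_\pm$ along $N$.
\end{proof}

Call the field {\it regular} if the bilinear form $g+B$ is non degenerate at every point. Its transpose $g-B$ is then non degenerate too. Since $L\cap S_\pm$ is the kernel of $X\mapsto(B\pm g)(X,\cdot)$, regularity means exactly that the lemma applies with $N=L$. Every field with a definite metric is regular, because $(g+B)(X,X)=g(X,X)$.

\begin{theorem}\label{main}
Let $(g,B)$ be a regular field.

$1)$ There is exactly one double-metric connection $\nabla^1$ that is Levi-Civita along $L$ and has vanishing mixed torsion.

$2)$ There is exactly one double-metric connection $\nabla$ with $\cT^\nabla=0$ such that $\nabla-\nabla^1$ is totally skew symmetric. It is $\nabla=\nabla^1-\frac13\cT^{\nabla^1}$.
\end{theorem}
\begin{proof}
Write $\cT^{\bar\nabla}=\sigma A+\rho$ by Lemma \ref{division} with $N=L$.

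The double-metric connections that are Levi-Civita along $L$ are the connections $\bar\nabla-A'$ with $A'$ admissible and $A'(L,\cdot,\cdot)=0$. By (\ref{variation}), the torsion of $\bar\nabla-A'$ is $\cT^{\bar\nabla}-\sigma A'$. By the lemma, it is pure iff $A'=A$. This proves 1), with $\nabla^1=\bar\nabla-A$ and $\cT^{\nabla^1}=\rho$.

If $\Psi$ is a $3$-form, the torsion of $\nabla^1+\Psi$ is $\rho+3\Psi$, which vanishes iff $\Psi=-\rho/3$. This form is pure, hence admissible, and 2) follows.
\end{proof}

The connections $\nabla^1$ and $\nabla$ are the CWT and the VTC connection, and the proof of the theorem is complete. We end the section by comparing it with the formulas of \cite{V1} and by writing $\nabla^1$ explicitly.

\begin{rem}{\rm In \cite[(5.16)]{V1}, the tensor $3\Psi(\bX,\bY,\bZ)$, where $\Psi=\nabla-\nabla^1$, is given as
\begin{align*}
&\gamma([\bX,\bY]_{\nabla^0},\bZ)+\gamma([\bY,\bZ]_{\nabla^0},\bX)+\gamma([\bX,\bZ]_{\nabla^0},\bY)\\
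&-\tfrac12\big[\bX(\gamma(\bY,\bZ))-\bY(\gamma(\bZ,\bX))-3\bZ(\gamma(\bX,\bY))\big]\\
&-\textstyle\sum_{Cycl(\bX,\bY,\bZ)}\gamma(\nabla^1_{\bX}\bY,\bZ).
\end{align*}
Number the arguments $\bX,\bY,\bZ$ by $1,2,3$ and put $a_{123}=\gamma(\nabla^0_{\bX}\bY,\bZ)$, etc. The first two lines are, respectively,
\begin{align*}
&\tfrac12(3a_{123}+a_{132}+a_{231}-a_{213}-a_{312}-3a_{321}),\\
&\tfrac12(-a_{123}-a_{132}+a_{231}+a_{213}+3a_{312}+3a_{321}).
\end{align*}
Their sum is $a_{123}+a_{231}+a_{312}$. The whole expression is therefore $-\sigma(\nabla^1-\nabla^0)=-\cT^{\nabla^1}$, in agreement with part 2) of the theorem.}\end{rem}

\begin{prop}\label{explicit}
For a regular field, write $\bX=X'+\bX''$ with $X'\in L$ and $\bX''\in S_\mp$. Then
\begin{equation}\label{formula}
\begin{split}
\gamma(\nabla^1_{\bX}\iota_\pm Y,\iota_\pm Z)={}&\pm2g(D^g_{X'}Y,Z)+\gamma(\nabla^0_{\bX''}\iota_\pm Y,\iota_\pm Z)\\
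&+\gamma(\bX'',[\iota_\pm Y,\iota_\pm Z]),
\end{split}
\end{equation}
where $[\,,\,]$ is the ordinary Lie bracket.
\end{prop}
\begin{proof}
Let $\nabla'$ be a double-metric connection of any field, put $\Psi=\nabla'-\nabla^0$, and take $\bX\in S_\mp$ and $\bY,\bZ\in\Gamma S_\pm$. Since $\nabla'$ preserves $S_\pm$, we have $\Psi(\bY,\bZ,\bX)=-\gamma(\nabla^0_{\bY}\bZ,\bX)$ and $\Psi(\bZ,\bX,\bY)=\gamma(\nabla^0_{\bZ}\bY,\bX)$. Hence
\begin{equation}\label{mixed}
\cT^{\nabla'}(\bX,\bY,\bZ)=\gamma(\nabla'_{\bX}\bY-\nabla^0_{\bX}\bY,\bZ)-\gamma(\bX,[\bY,\bZ]).
\end{equation}
For $\nabla'=\nabla^1$ the left hand side is zero, which gives the derivative along $\bX''$. The derivative along $X'$ is given by (\ref{iota}) and (\ref{Dpm}).
\end{proof}

\section{Non regular fields}
For an arbitrary field, call {\it CWT connection} any connection with the properties listed in part 1) of Theorem \ref{main}. The proof of part 2) used only the purity of $\cT^{\nabla^1}$. Therefore, for every field, each CWT connection $\nabla^1$ has exactly one totally skew symmetric deformation with zero torsion, and this deformation is double-metric. We call it the {\it VTC connection} of $\nabla^1$. What remains to be decided is the existence and uniqueness of $\nabla^1$.

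\begin{prop}\label{singular}
Let $U\subseteq M$ be the open set where $g+B$ is non degenerate.

$a)$ If $U$ is dense, there is at most one CWT connection. It exists iff the connection defined on $U$ by {\rm(\ref{formula})} extends smoothly to $M$.

$b)$ If $U$ is not dense, either there is no CWT connection, or there are infinitely many, with infinitely many distinct VTC connections.
\end{prop}
\begin{proof}
The conditions that define a CWT connection are identities between continuous tensors, so they hold on $M$ if they hold on a dense set. Thus, a) follows from Theorem \ref{main} applied on $U$.

In case b), we have $m\geq2$, since $B=0$ if $m=1$. The interior of $M\setminus U$ contains a non empty open set on which $g+B$ has constant rank. After shrinking this set, we can choose on it a nowhere zero section $\mathbf{v}$ of $L\cap S_+$ and a section $\mathbf{w}$ of $S_+$ that is pointwise independent of $\mathbf{v}$. Let $f\neq0$ be a function with compact support in this set, and put
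$$\lambda=\gamma(\mathbf{v},\cdot),\qquad\mu=\gamma(\mathbf{w},\cdot),\qquad K=f\,\lambda\otimes(\lambda\wedge\mu).$$
The non zero tensor $K$ is admissible, because $\lambda,\mu$ vanish on $S_-$. It satisfies $K(L,\cdot,\cdot)=0$, because $L$ is isotropic, and $\sigma K=f\,\lambda\wedge\lambda\wedge\mu=0$. Hence, if $\nabla^1$ is a CWT connection with VTC connection $\nabla$, then, for every real $t$, $\nabla^1+tK$ is a CWT connection with VTC connection $\nabla+tK$.
\end{proof}

In the next two examples, the metric is Lorentzian and the field satisfies the level matching constraint, i.e., it does not depend on the coordinates $\tilde{x}_i$. We write $\partial_i=\partial/\partial x^i$.

\begin{example}{\rm {\it Uniqueness can fail.} On $M=\mathbb{R}^4$ take
$$g=(dx^1)^2-(dx^2)^2,\qquad B=dx^1\wedge dx^2.$$
The coefficients are constant, so $\nabla^0$ is a CWT connection. But $\det(g+B)=0$ everywhere, and Proposition \ref{singular} gives infinitely many CWT and VTC connections.}\end{example}

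\begin{example}{\rm {\it Existence can fail.} On $M=\mathbb{R}^6$ take
$$g=(dx^1)^2-(dx^2)^2+(dx^3)^2,\qquad B=x^3\,dx^1\wedge dx^2.$$
At a point where $x^3=1$, the vector $\bX=\partial_1+\partial_2$ belongs to $L\cap S_+$. Consider the sections
$$\bY=\iota_-\partial_2=(\partial_2,\,dx^2-x^3dx^1),\qquad\bZ=\iota_-\partial_3=(\partial_3,\,-dx^3).$$
If a double-metric connection $\nabla'$ is Levi-Civita along $L$, then $\nabla'_{\bX}\bY=0$. Moreover, $\nabla^0_{\bX}\bY=0$ and $[\bY,\bZ]=\partial/\partial\tilde{x}_1$. Formula (\ref{mixed}) gives $\cT^{\nabla'}(\bX,\bY,\bZ)=-1$, so the mixed torsion cannot vanish.}\end{example}

\begin{rem}{\rm A change of normalization gives a canonical pair of connections for every field. The subbundle $N=\{(X,B(X,\cdot))\,/\,X\in L\}$ is always complementary to both $S_+$ and $S_-$, since $g$ is non degenerate, and the connection $\bar\nabla$ defined by (\ref{aux}) involves no choices. With $N$ in place of $L$, the proof of Theorem \ref{main} gives a unique double-metric connection that agrees with $\bar\nabla$ in the directions of $N$ and has vanishing mixed torsion. It also gives its unique totally skew symmetric deformation with zero torsion, which is again double-metric. For $B=0$, these are the CWT and VTC connections. Another construction, on para-Hermitian manifolds, is given in \cite{V2}.}\end{rem}

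\end{document}
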